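# Finding Fullerene Patches with Fast Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary code of a fullerene patch lists the vertex degrees along its outer face. Bonsma and Breuer showed that a sequence of length $n$ that calls for $f_5\le 5$ pentagons can be recognized as a boundary code in time $O(n^{3f_5+3})$, which is $O(n^{18})$ in the worst case. We lower this to randomized time $O(n^{\omega+1+\varepsilon})$ and deterministic time $O(n^{\omega+2+\varepsilon})$, where $\omega$ is the exponent of matrix multiplication. These bounds are currently $O(n^{3.26})$ and $O(n^{4.26})$, and they hold uniformly for any number of pentagons. We also prove the conjecture of Bonsma and Breuer, with its exact constants, that every boundary code of length $n$ belongs to a patch in which all vertices lie within distance $\max\{n-3,10\}$ of the boundary.

## 1 Introduction

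Fullerene molecules are modeled by 3-regular plane graphs whose faces are pentagons and hexagons. Methods for generating them glue or exchange fragments of such graphs, so one needs to know which boundaries a fragment can have.

A *(fullerene) patch* is a 2-connected plane graph whose inner faces have length 5 or 6, and whose vertices have degree 3, except that degree 2 is also allowed on the outer face. Reading the degrees around the outer face gives its *boundary code*. A patch with boundary code $S$ is a *solution* to $S$. We study the following problem, also called the PentHex puzzle. It contains the question whether a given patch extends to a fullerene.

FULLERENE PATCH - BOUNDARY CODE
INSTANCE: A sequence $S=s_0,\dots,s_{n-1}$ with entries in $\{2,3\}$, where $n\ge3$.
QUESTION: Does $S$ have a solution?

Let $d_2$ and $d_3$ count the twos and threes in the code, and let $f_5$ count the inner 5-faces. Euler's formula gives a well-known relation.

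**Proposition 1** *Every patch satisfies $f_5=6-d_2+d_3$.*

The branching algorithms of [7, 4] solve the problem for small $f_5$, without a polynomial bound. Bonsma and Breuer solved the case $f_5=0$ in time $O(n^3)$ [1], and then the case $f_5\le5$ in time $O(n^{3f_5+3})$ [2]. They remarked that $O(n^{2f_5+3})$ can be reached, and asked whether $f_5$ can be removed from the exponent. We know of no better published bound.

We show that an exponent slightly above three suffices for all instances. Let $\omega$ be the exponent of matrix multiplication over $\mathbb Q$. It equals the exponent over $\mathbb C$ [5, Chapter 15], which is at most $9/4$ by the recent preprint [13].

**Theorem 2** *For every $\varepsilon>0$, Fullerene Patch - Boundary Code can be decided in time $O(n^{\omega+1+\varepsilon})$ by a randomized algorithm that never accepts a no-instance and rejects a yes-instance with probability $O(1/n)$. It can be decided deterministically in time $O(n^{\omega+2+\varepsilon})$. Neither bound depends on $f_5$.*

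Let $\mathrm{dist}(G)$ be the largest distance from a vertex of $G$ to the boundary. Our second result is Conjecture 1 of [2]. As explained there, it implies that the algorithm of [2], with its length parameter set to $\max\{n-3,10\}$, is correct for every value of $f_5$.

**Theorem 3** *If a sequence of length $n$ has a solution, then it has a solution $G$ with $\mathrm{dist}(G)\le\max\{n-3,10\}$.*

*Algorithmic techniques.* The algorithm of [2] guesses a cut from each 5-face to the boundary. We avoid these guesses in three steps.

First, we show that removing a fixed number of layers from a smallest solution leaves at most one 5-face in each component. Nearby 5-faces are treated with reductions of the kind introduced by Endo and Kroto [8] and by Hasheminezhad, Fleischner and McKay [10]; see also [9]. Distant 5-faces are moved in two opposite ways, one of which must reduce the area. This uses Thurston's view of area as a quadratic function of the positions of cone points [15].

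Second, we count discs with at most one 5-face by removing rows of triangles. Without 5-faces this is close to the dynamic programs of [1, 14]. A 5-face bends a row, which appears to require a second length parameter. Equation (7) below eliminates this parameter by a subtraction.

Third, we evaluate the resulting equations with Valiant's parsing method [16, 12].

Section 2 contains definitions. Sections 3 and 4 prove Theorem 2, Section 5 proves Theorem 3, and Section 6 lists open questions. A star means that the proof is in the appendix.

## 2 Preliminaries

By a *face* we mean an inner face. We write $n(G)$ for the boundary length of a patch $G$. A *subpatch* is a cycle of $G$ together with its interior. It is itself a patch, and its degrees are taken within it. The *depth* of a face is its distance from the outer face in the dual graph. A *gap* of a code is the number of twos between two cyclically consecutive threes. Each gap corresponds to a boundary path that lies on one face.

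The next lemma lets us cut and paste without checking simplicity or 2-connectivity.

**Lemma 4** (\*) *Let $G$ be a connected plane multigraph whose outer face is bounded by a cycle of length at least 3. If its degrees and face lengths are as in a patch, then $G$ is a patch.*

The following two lemmas adapt known facts on short boundaries and small edge cuts [3, 11].

**Lemma 5** (\*) *A patch with $f_5\le6$ and $d_2\le5$ is a 5-cycle or has code $(2,3)^5$.*

**Lemma 6** (\*) *Let $G$ be a patch.*

*(a) Let $K$ be a subpatch with $f_5(K)\ge6$ whose faces have depth at least $t\ge2$. Some subpatch $K^+\supsetneq K$ has all its faces at depth at least $t-1$ and satisfies $n(K^+)\le n(K)$. If $f_5(K)\ge7$, we can achieve $n(K^+)\le n(K)-2$.*

*(b) A subpatch $K$ with $n(K)\le20$ whose faces have depth at least 12 satisfies $f_5(K)\le6$.*

*(c) A dual cycle of length at most 4 through faces of depth at least 12 encloses exactly one vertex of $G$ or two adjacent vertices. In particular, its length is at least 3.*

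A *disc* is an oriented closed disc glued edge to edge from finitely many unit equilateral triangles, such that every interior vertex has angle 5 or 6. Here the *angle* of a vertex is its number of triangle corners. Interior vertices of angle 5 are *cone points*. A disc is *flat* if it has no cone point, and *tame* if it has at most one.

**Lemma 7** *In a tame disc, every cycle has at least three vertices, other than the cone point, at which its inner angle is at most 2. Moreover, a locally injective simplicial map from a convex polygon of the triangular lattice into a tame disc is injective.*

**Proof:** By Gauss–Bonnet, the turning of a simple closed curve and the curvature it encloses add up to $2\pi$. The cone point contributes at most $\pi/3$, whether it is inside or on the curve. Any other vertex of a cycle contributes at most $2\pi/3$. This gives the first claim.

For the second claim, take a closest pair of distinct points with the same image. The segment between them maps to a simple closed curve that turns only at its base point and possibly at the cone point. The total is then at most $\pi+\pi/3$, a contradiction. □

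## 3 Smallest Solutions

A solution is *smallest* if it has the fewest vertices among all solutions to its code. A face is *deep* if its depth is at least 20.

**Lemma 8** (\*) *In a smallest solution, a deep 5-face is adjacent only to 6-faces, and no two deep 5-faces have a common neighbor.*

**Theorem 9** *In a smallest solution, no two 5-faces are joined by a dual path of deep faces.*

**Proof:** Let $G$ be a smallest solution and suppose such paths exist. Choose a shortest one, $\Gamma=F_0,\dots,F_k$. It is induced and its inner vertices are 6-faces. By Lemma 8 we have $k\ge3$, and by Lemma 6(c) the dual graph has no parallel edges near $\Gamma$.

Take a unit triangle for every non-boundary vertex of $G$, and glue these triangles along the dual edges. This gives a surface $\Omega$ in which $\Gamma$ is an edge path. We deform $\Omega$ by moving each triangle corner by a vector $g$.

*The displacement.* Choose a unit lattice vector $b$ and transport it in parallel along $\Gamma$. Let $ib$ be its anticlockwise rotation by $90^\circ$. Put
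$$\lambda_0=-\lambda_k=\tfrac{\sqrt3}{2},\qquad \lambda_1=-\lambda_{k-1}=\tfrac{\sqrt3}{8},\qquad \lambda_j=0\ \text{ otherwise}.$$
Cut $\Omega$ along $\Gamma$. At $F_j$, let $g=\frac b2+\lambda_j\,ib$ on the left side of $\Gamma$, and $g=-\frac b2+\lambda_j\,ib$ on the right side.

At $F_0$ these two values are $b$ rotated by $60^\circ$ and by $120^\circ$. The slit star of $F_0$ is a sector of $300^\circ$, so they are the values of one constant unit lattice vector $u$ on this sector. We use $u$ for all five corners at $F_0$. The neighbors of $F_0$ outside $\Gamma$ have flat stars, and we move them by $u/4$. The same is done at $F_k$, where the rotations are by $-60^\circ$ and $-120^\circ$. By Lemma 8 these prescriptions do not conflict. Everywhere else $g=0$.

We bound the change of each edge vector.

- On an edge of $\Gamma$ it is $(\lambda_{j+1}-\lambda_j)\,ib$ on both sides, and has length at most $3\sqrt3/8$.
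- On any other edge at $F_0$ or $F_k$ it has length $3/4$.
- Every remaining edge has at most one end on $\Gamma$, so the change has length at most $\sqrt{19}/8+1/4<0.8$.

All these numbers are below $\sqrt3/2$, the inradius of the unit hexagon. On each triangle the displacement therefore has linear part of norm less than 1. Thus the displacement $tg$ keeps all triangles positively oriented for $-1\le t\le1$.

The two copies of each edge of $\Gamma$ remain equal as vectors, so we can reglue them to get a surface $\Omega_t$. The total angle at each interior vertex is continuous in $t$ and constant modulo $2\pi$, so it is constant. The triangles meeting the boundary are unchanged.

*The surfaces $\Omega_{\pm1}$ give solutions.* Place each triangle of $\Omega$ in the triangular lattice and displace its corners there. The gluing maps between adjacent triangles are the old lattice symmetries, composed across $\Gamma$ with a translation by $\pm b$. These are again lattice symmetries. Each cone point is moved by zero or by a lattice vector, and the boundary edges stay fixed. Hence the lattice pulls back to a tiling of $\Omega_{\pm1}$ by unit triangles, with the same boundary edges and angles as $\Omega$, and with interior angles 5 and 6. By Lemma 4, its dual gives another solution to the code of $G$.

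*One of them is smaller.* The area of $\Omega_t$ is a quadratic polynomial in $t$. Its leading coefficient is the sum of $\frac12\det(g(p),g(q))$ over the anticlockwise sides $pq$ of all triangles. Boundary edges contribute zero, and interior edges outside $\Gamma$ cancel. The two sides of $F_jF_{j+1}$ each contribute $(\lambda_{j+1}-\lambda_j)/4$. So the leading coefficient is $(\lambda_k-\lambda_0)/2<0$. One of $\Omega_1$ and $\Omega_{-1}$ therefore has fewer unit triangles than $\Omega$, contradicting the choice of $G$. □

## 4 The Algorithm

*Counting tame discs.* A *front* of a disc is a marked boundary path. The complementary boundary path, including its two ends, is the *arc*. Both have at least one edge. We draw the front at the bottom and traverse the arc from left to right. If the angles along the arc are $k_0,\dots,k_m$, its *word* is
$$r^{k_0}e\,r^{k_1}e\cdots e\,r^{k_m}.$$
The word describes the motion of a *dart*, that is, a directed edge. The letter $r$ rotates the dart about its tail across one triangle, and $e$ reverses it.

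A front is *straight* if all its inner vertices have angle 3. It is *$\gamma$-bent*, for $\gamma\in\{1,2\}$, if one inner vertex has angle $\gamma$ and the others have angle 3. A bent front has a left arm of length $a\ge1$ and a right arm of length $b\ge1$.

We define series in the noncommuting letters $r,e$ with coefficients in $\mathbb Z[x,x^{-1},y]/(y^2)$. Each is the sum of weight times word over the isomorphism classes of the following discs with fronts. Here $c$ is the number of cone points.

| Series | Discs | Weight | Word |
|---|---|---|---|
| $A$ | tame, straight front of length $\ell$ | $x^\ell y^c$ | in full |
| $Y_\gamma$ | tame, $\gamma$-bent front with $b=1$ | $x^ay^c$ | last $r$ omitted |
| $U_\gamma$ | flat, $\gamma$-bent front | $x^a$ | last $r$ omitted |
| $W$ | flat, 2-bent front | $x^{a+b}$ | in full |

Write $\overline Z$ for $Z$ with $x$ replaced by $x^{-1}$, and $[Z]_+$ for the terms of $Z$ with a positive power of $x$. Put
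$$\delta_1=x\,re,\qquad\delta_2=0,\qquad L_\gamma=x^{2-\gamma}\,rer^2+x^{1-\gamma}\,r^2er.$$

**Lemma 10** *Define $B$, $C$ and $Q_\gamma$ by (1), (2) and (5). Then*

$$B=xe+A+yW,\tag{1}$$
$$C=B+Cr^3B,\tag{2}$$
$$Y_\gamma=\big[\delta_\gamma+L_\gamma Cr^{2-\gamma}+r^3\overline B\,Y_\gamma\big]_+,\tag{3}$$
$$A=Y_1\,rer+Y_2\,rer^2+\big[A\overline Br^3\big]_+,\tag{4}$$

*and, with $y$ set to zero,*

$$Q_\gamma=Cr^{2-\gamma}+U_\gamma+Cr^3U_\gamma,\tag{5}$$
$$U_\gamma=\big[\delta_\gamma+L_\gamma Q_\gamma+r^3\overline B\,U_\gamma\big]_+,\tag{6}$$
$$W=U_1-rQ_2-Wr^3Q_2.\tag{7}$$

**Proof:** Consider a path between two arc vertices whose inner vertices are interior and have angle 3 on one side. On the other side lies one of three things: nothing, if the path is an edge of the arc; a disc with a straight front; or, if the path passes through the cone point, a flat disc with a 2-bent front. These *pieces* are counted by $B$, with $x$ marking the length of the path.

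If the path is allowed to meet further arc vertices, we split it there into a *chain* of pieces. The three triangles at each junction contribute $r^3$ to the word, so chains are counted by $C$. The relation $y^2=0$ discards combinations with several cone points.

*Equations (3) and (6).* Take a disc with a $\gamma$-bent front, and let $k$ be the angle at the left end of the front.

Suppose $k\ge3$. Prolong the left arm, keeping angle 3 on the upper side, until it first meets the boundary. By Lemma 7 the prolongation meets neither itself nor the front again. If it has length $s$, it cuts off a piece of length $s$. What remains is a disc of the original kind with a left arm of length $a+s$. The word is $r^3$, followed by the word of the piece, followed by that of the remainder. Conversely, a piece can be glued to the beginning of any strictly longer left arm. This gives the last term in (3) and in (6).

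Suppose $k\le2$. By Lemma 7, the triangles meeting the left arm form an embedded row. Its top path has length $a+k+\gamma-3$. If this length is zero, the disc is a single triangle, counted by $\delta_\gamma$. Otherwise the top path runs from the second vertex of the arc to the second vertex of the right arm. By Lemma 7 it meets the front nowhere else. The row contributes the factor $x^{3-k-\gamma}$ and the prefix $r^ker^{3-k}$, and summing over $k$ gives $L_\gamma$.

If $b=1$, a chain lies above the row. The row contributes $r^{3-\gamma}$ at the right end, of which one $r$ is omitted. This gives $Cr^{2-\gamma}$. If $b\ge2$ and the disc is flat, the last segment of the top path and the rest of the right arm form a new $\gamma$-bent front, possibly preceded by a chain. This gives $U_\gamma+Cr^3U_\gamma$. In each case a row can be attached in reverse exactly when the resulting $a$ is positive.

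*Equation (4).* If the angle at the right end is $\gamma\le2$, move the last edge of the arc to the front. This gives $Y_\gamma\,rer^\gamma$. Otherwise prolong the front to the right as above.

*Equation (7).* Take a flat disc with a 1-bent front. Grow an equilateral triangle from the bend, one row at a time, until the side opposite the bend first contains an arc vertex. Let $t$ be the length of this side. By Lemma 7 the triangle is embedded, and the side meets the front only at its ends. Split the side at its arc vertices.

If $t=a$, the triangle contributes $r$ at the left end of the arc. If $t<a$, the first segment and the rest of the left arm form a 2-bent front. We weight this front by its total length, so it is counted by $W$. Similarly, at the right end we get $r$ if $t=b$, and a 2-bent front if $t<b$. We weight the latter by its left arm only, so it is counted by $U_2r$. Any other segments carry a chain.

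The exponents add up to $(a-t)+t=a$. Conversely, any such collection can be attached to a triangle of the appropriate size, and the first contact then occurs at that size. The four combinations of ends give
$$U_1r=rCr+r(1+Cr^3)U_2r+W(1+r^3C)r+Wr^3(1+Cr^3)U_2r.$$
Canceling the final $r$ gives $U_1=rQ_2+W+Wr^3Q_2$.

Finally, the decompositions for (3), (4) and (6) shorten the word, and $W$ counts the same discs as $U_2$. By induction each word belongs to finitely many discs, so all the series are well defined. □

*From patches to discs.* Put a black vertex in each face of a patch $G$ and join it to all vertices of that face, which we color white. The result is a disc $T(G)$ with boundary angles $2s_j-2$. Its cone points correspond to the 5-faces.

A black and white *coloring* of the vertices of a disc is required to give every triangle exactly one black corner. Suppose a colored disc has white boundary vertices with angles $2s_j-2$. Interior white vertices have even angle, hence angle 6. So deleting the black vertices gives a solution to $S$, by Lemma 4.

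In a colored disc, a dart has *type* $\mathsf t$ if its tail is black, $\mathsf h$ if its head is black, and $\mathsf w$ otherwise. Types obey two rules: $r$ exchanges $\mathsf w$ and $\mathsf h$, and $e$ exchanges $\mathsf t$ and $\mathsf h$. Each letter fixes the third type.

**Lemma 11** *Suppose the darts leaving the boundary vertices of a tame disc are given types that obey the rules at each step around the boundary. Then these types come from a coloring.*

**Proof:** Transport types through the disc using the rules. Going around an edge, a triangle or a vertex of angle 6 acts as $e^2$, $(re)^3$ or $r^6$, and each of these is the identity. So transport along a closed curve depends only on its homotopy class in the disc without its cone point. Every such class is a power of the boundary, which fixes the given type. Thus the types extend consistently to all darts.

Color a vertex black if its outgoing darts have type $\mathsf t$. No two black vertices are adjacent, and the neighbors of a white vertex alternate in color, as required. □

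For $s\in\{2,3\}$, an *$s$-bush* is a rooted ordered tree of height at most 40, in which each vertex with $d$ children carries positive integers $k_0,\dots,k_d$. These sum to $2s-2$ at the root and to 5 or 6 elsewhere. The word of a vertex $v$ with children $v_1,\dots,v_d$ is
$$w(v)=r^{k_0}\,e\,w(v_1)\,e\,r^{k_1}\cdots e\,w(v_d)\,e\,r^{k_d},$$
and the word of the bush is that of its root. It describes the boundary created by cutting a disc along such a tree.

Start with type $\mathsf w$ and propagate types along this word. Each tree edge gives two letters $e$. The bush is *admissible* if, for every tree edge, the type before the first of these equals the type after the second. The final type is then $\mathsf w$, since $2s-2$ is even. Let $\Sigma_s$ be the set of words of admissible $s$-bushes. The sets $\Sigma_2$ and $\Sigma_3$ are finite and independent of the input.

Construct an acyclic digraph $\Delta$, with edges labeled $r$ or $e$, whose source-to-sink paths spell
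$$\Sigma_{s_0}\,e\,\Sigma_{s_1}\,e\cdots e\,\Sigma_{s_{n-1}}.$$
For each factor $\Sigma_{s_j}$ we use internally disjoint paths with common ends. Then $\Delta$ has $N=O(n)$ nodes, each with a well-defined type. Number the nodes in topological order, and let $R$ be the adjacency matrix of the $r$-edges.

We substitute $R$ for $r$ and a strictly upper triangular 0/1 matrix $X$ for $e$ in all our series. Equations (1)–(7) become equations between strictly upper triangular matrices. For $p<q$, we set $X(p,q)=1$ exactly when

- $(p,q)$ is an $e$-edge of $\Delta$, or
- $e$ maps the type of $p$ to the type of $q$, and the coefficient of $x^1$ in $A(p,q)$ is nonzero.

This is a valid recursion on $q-p$, because every word in $A$ has at least two letters.

Algorithm 1:

INPUT: A sequence $S$ of twos and threes.
OUTPUT: Whether $S$ has a solution.

1. Construct $\Delta$ and $R$.
2. Compute $X$ together with the matrices in (1)–(7).
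3. **if** $X(1,N)=1$ **then** output('yes') **else** output('no').

**Theorem 12** *Algorithm 1 returns 'yes' if and only if $S$ has a solution.*

**Proof:** Suppose $X(p,q)=1$ and $(p,q)$ is not an $e$-edge. We claim that some colored disc with a one-edge front has the word and the types of a path from $p$ to $q$ in $\Delta$.

The nonzero coefficient of $A(p,q)$ provides a tame disc with a one-edge front, and a sequence of nodes that follows its word. The $r$-steps are edges of $\Delta$, and the $e$-steps are shorter pairs on which $X$ is 1. The types obey the rules at every step, including the closing step across the front. So Lemma 11 colors this disc. To each $e$-step that is not an $e$-edge we glue the disc given by induction. This proves the claim.

Apply the claim to $(1,N)$, and identify the two copies of each bush edge. The bushes are admissible, so the colors match. We obtain a colored disc whose boundary vertices are white and have angles $2s_j-2$. Hence $S$ has a solution.

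Conversely, let $G$ be a smallest solution. For each vertex of $T(G)$ at distance $d\in\{1,\dots,40\}$ from the boundary, choose an edge to a vertex at distance $d-1$. These edges form admissible bushes. Cut along them and take the last original boundary edge as the front. The resulting disc $T'$ has the word of a source-to-sink path of $\Delta$.

Now cut $T'$ along all chords of its boundary. Consider a resulting part that is not a single triangle. It has no chords, so the interior neighbors of each boundary vertex form a path, and consecutive such paths meet. Hence its interior vertices induce a connected graph.

These interior vertices have distance more than 40 from the boundary of $T(G)$. In $T(G)$, all vertices belonging to a face of depth $d$ have distance at most $2d$ from the boundary. So every face containing one of these interior vertices is deep. By Theorem 9, each part is tame.

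The parts form a tree, rooted at the front. The two darts of each chord correspond to nodes $p<q$ on our path in $\Delta$. Induction from the leaves gives $X(p,q)=1$ for each chord, and finally $X(1,N)=1$. □

For Line 2 we use the following form of Valiant's method [16, 12].

**Lemma 13** (\*) *Consider a fixed number of strictly upper triangular $N\times N$ matrices over a ring. Suppose their entries at $(p,q)$ can be computed in time $\tau$ from the sums $\sum_{p<m<q}Z(p,m)Z'(m,q)$, where $Z,Z'$ range over these matrices. Suppose also that $m\times m$ blocks can be added and multiplied in time $O(m^\beta\tau)$, where $\beta>2$. Then all entries can be computed in time $O(N^\beta\tau)$.*

**Proof of Theorem 2:** Introduce auxiliary matrices so that each product in (1)–(7) has two factors. Given the sums in Lemma 13, the entries at $(p,q)$ can be computed in the order
$$Y_\gamma,\ U_\gamma,\ A,\ X,\ W,\ B,\ C,\ Q_\gamma.$$
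By induction, the exponents of $x$ in these entries lie between $-(q-p)$ and $q-p$. So this step takes $O(N)$ coefficient operations.

Let $\mu(d)$ be the largest sum of absolute values of the coefficients of an entry with $q-p=d$. The equations give $\mu(d)\le\kappa+\kappa\sum_{0<j<d}\mu(j)\mu(d-j)$ for a constant $\kappa$. This Catalan-type recursion yields $\mu(d)=2^{O(d)}$. Hence all coefficients have $O(N)$ bits.

Fix a recursive bilinear matrix multiplication algorithm over $\mathbb Q$ with exponent at most $\beta=\omega+\varepsilon/2$. It is valid modulo every sufficiently large prime. Modulo a prime of $O(\log N)$ bits, polynomials of degree $O(N)$ can be multiplied in time $N\log^{O(1)}N$ [6].

For the deterministic algorithm, compute each block product modulo $O(N)$ such primes and recover it by Chinese remaindering. Lemma 13 applies with $\tau=N^2\log^{O(1)}N$, giving time $O(n^{\omega+2+\varepsilon})$.

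For the randomized algorithm, do the whole computation modulo one random prime in $[N^5,2N^5]$. Now $\tau=N\log^{O(1)}N$, giving time $O(n^{\omega+1+\varepsilon})$.

The computed entries are residues of the integer series evaluated at the computed 0/1 matrix $X$. A nonzero residue comes from a nonzero integer, so the first half of the proof of Theorem 12 still applies. Thus 'yes' is always correct.

The exact computation tests $O(N^2)$ integers, and each nonzero one has $O(N)$ prime factors. If our prime is none of these factors, the two computations produce the same $X$. There are $\Omega(N^5/\log N)$ primes to choose from, so the error probability is $O(1/n)$. □

## 5 The Distance to the Boundary

Call a code *concave* if it contains a three, all its gaps are at most 2, and after each gap 2 the next gap different from 1, in cyclic order, is a 0. A patch is concave if its code is. Concave codes satisfy $d_2\le d_3$.

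We peel rows of faces from a solution until only concave patches remain, and then refill these.

**Lemma 14** (\*) *A patch $H$ that is not concave satisfies $n(H)\ge5$ and has a nonempty set $\mathcal R$ of faces with the following properties.*

*(i) The other faces form disjoint subpatches of total boundary length at most $n(H)-2$.*

*(ii) Every vertex of a face in $\mathcal R$ is joined to the boundary of $H$ by at most two edges of that face.*

*(iii) A concave subpatch that is disjoint from the boundary of $H$ shares no edge with a face in $\mathcal R$.*

**Lemma 15** (\*) *If a concave code of length $n$ has a solution, then it has a solution $K$ with*
$$\mathrm{dist}(K)\le\varphi(n):=\max\big\{n-3,\ 10-\lfloor (n-1)/2\rfloor\big\}.$$

**Proof of Theorem 3:** Take any solution $G$. Apply Lemma 14 to $G$, and then to the resulting subpatches, as long as possible. Call the remaining concave subpatches *cores*.

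Let $H$ be a subpatch that occurs in this process. By (i), (ii) and induction, every boundary vertex of $H$ is joined to the boundary of $G$ by at most $n-n(H)$ edges of removed faces. So a vertex of a face removed from $H$ has distance at most $2+n-n(H)\le n-3$ from the boundary of $G$.

Every core $K$ contains a boundary edge of $G$. To see this, note that two cycles of $G$ that share a vertex also share an edge. If $K$ were disjoint from the boundary of $G$, consider the last subpatch $H\supset K$ of the process whose boundary is disjoint from $K$. The next step would expose an edge of $K$, contrary to (iii).

Now replace each core by the solution from Lemma 15. This preserves all the paths used above. Consider a vertex in a new core of boundary length $n'$. If $\varphi(n')=n'-3$, its distance to the outer boundary is at most $(n'-3)+(n-n')=n-3$. Otherwise, walk to the boundary of the core, and then along it to an edge of the outer boundary. This takes at most $\varphi(n')+\lfloor(n'-1)/2\rfloor=10$ steps. □

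## 6 Discussion

Theorem 2 improves the exponent of [2] for every $f_5\ge1$. For $f_5=0$ it does not improve the cubic bound of [1]. The result is asymptotic: the sets $\Sigma_2$ and $\Sigma_3$ are far too large for practical use, and we have not tried to optimize the depth in Theorem 9.

We do not prove that the exponent is optimal. Beyond the cost of parsing, we pay a factor $n$ for recording the length of a front. The deterministic algorithm pays another factor $n$, because the subtraction in (7) requires counts rather than truth values.

**Question 1** *Can the problem be solved in time $O(n^{\omega+\varepsilon})$ for any number of 5-faces?*

**Question 2** *Can the bound $O(n^{\omega+1+\varepsilon})$ be reached deterministically?*

## A Omitted Proofs

**Proof of Lemma 4:** Suppose there is a bridge. Choose one for which the side $K$ not containing the boundary cycle is minimal. Then $K$ is bridgeless and is bounded by a cycle. This cycle has length at least 3, since a loop would enclose a 1-face and a 2-cycle would have a bridge inside it.

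The face at the bridge traverses this cycle, the bridge twice, and a closed walk on the other side. That walk must be a loop. But then the other side consists only of this loop, although it contains the boundary cycle.

So there are no bridges, and hence no loops or cut vertices. A 2-cycle with no edge or one edge leading inward gives a 2-face or a bridge. With two such edges it would be the outer boundary. Thus $G$ is simple. □

**Proof of Lemma 5:** Let $K$ be a counterexample with the fewest faces. It has at least two faces, and $d_3\le d_2$. Its largest gap $g$ satisfies $d_2-g\le3$: this is clear for $g\ge2$, and otherwise the code is $(2,3)^k$ with $k\le4$.

Remove the face $F$ at this gap. If $F$ meets the boundary in $s$ paths, then $s$ patches remain, with at most $d_2-g+2s\le3+2s$ vertices of degree 2 in total. By minimality each of them has at least five such vertices. Hence $s=1$ and $g=d_2-3\le2$, and the remaining patch $K'$ is a 5-cycle or has code $(2,3)^5$.

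The face $F$ shares with $K'$ a path of $|F|-g-1\ge2$ edges whose inner vertices have degree 3 in $K'$. So $K'$ has code $(2,3)^5$, the path has two edges, and $|F|=5$. Then $f_5(K)=7$, a contradiction. □

**Proof of Lemma 6:** (a) Each degree 2 vertex of $K$ has a third edge in $G$, which we call a *leg*. These vertices divide the boundary of $K$ into $d_2$ paths, each lying on a face outside $K$. If one path has at least four edges, adding its face shortens the boundary by at least 2.

Otherwise add all faces adjacent to $K$. A face containing paths of lengths $p_1,\dots,p_s$ contains at least two legs, and no leg is on the new boundary. So this face contributes at most $4-\sum p_j\le\sum(4-p_j)$ boundary edges. The new boundary has length at most $4d_2-n(K)=n(K)-2(f_5(K)-6)$.

In both cases, fill any holes to obtain $K^+$. This neither lengthens the boundary nor lowers the minimum depth.

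(b) If $f_5(K)\ge7$, ten applications of (a) give a boundary of length at most 0.

(c) A subpatch with $d_2\le4$ whose faces have depth at least 12 has boundary length at most $5d_2\le20$. By (b) and Lemma 5, no such subpatch exists.

The vertices enclosed by the dual cycle induce a connected graph with at most four leaving edges. Suppose it contains a cycle. Take a minimal connected induced subgraph of it that contains a cycle and has at most four leaving edges. If this subgraph had a bridge, each side would have a further leaving edge, since $G$ is bridgeless. Each side would then have at most four leaving edges, contradicting minimality. So the subgraph is 2-connected, and its outer cycle bounds a subpatch of the kind just excluded.

The enclosed graph is therefore a tree. A tree on $s$ vertices has $s+2$ leaving edges, so $s\le2$. □

**Proof of Lemma 8:** All faces named below are within dual distance 5 of a deep face, so Lemma 6 applies to them.

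*Zigzags.* For $m\le3$, a *zigzag* is a sequence of faces $F_1,\dots,F_{2m+2}$ such that $F_j,F_{j+1},F_{j+2}$ meet in a vertex $v_j$, and $v_j\ne v_{j+1}$.

The faces of a zigzag are distinct. Otherwise take $F_p=F_q$ with $q-p>0$ minimal. Then $F_p,F_{p+2},F_{p+4},\dots,F_q$, with a last step of one if necessary, is a dual cycle of length at most 4. At each vertex other than $F_p$ it has two or three dual triangles on one side, and hence at least two on both sides. But each cycle allowed by Lemma 6(c) has two vertices with only one triangle on the inside.

Call $F_1$ and $F_{2m+2}$ the *ends*, and the pairs $\{F_{2j},F_{2j+1}\}$ for $1\le j\le m$ the *rungs*. Delete the edge between the two faces of each rung and suppress the vertices $v_j$. Each end loses one vertex, and each rung merges into one face. The length of this face is the sum of the two old lengths minus 4 if $m=1$. If $m\ge2$, it is the sum minus 5 for the first and last rung, and the sum minus 6 for a middle rung.

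By Lemma 4, a smallest solution therefore has no zigzag whose ends are 6-faces and in which

(Z1) $m=1$ and the rung consists of two 5-faces, or

(Z2) $m\ge2$, the first and last rung each contain a 5-face, and the middle rung, if any, contains a 6-face.

*No 5-face is surrounded by 5-faces.* Six such faces would span a subpatch $K$ with $n(K)\le10$. Take $K^+$ from Lemma 6(a). By Lemma 6(b) and Lemma 5, both $K$ and $K^+$ have code $(2,3)^5$. Replacing $K^+$ by $K$ gives a smaller solution.

*Adjacent 5-faces.* By (Z1), two adjacent 5-faces meet a third 5-face at an end of their common edge. So suppose the 5-faces $A,B,C$ meet in a vertex. Name their neighbors in cyclic order as follows:
$$A:\ B,C,B',a,C';\qquad B:\ C,A,C',b,A';\qquad C:\ A,B,A',c,B'.$$
By (Z2) applied to $C',A,B,C,A',c$, one of $C',c$ is a 5-face. Likewise one of $A',a$ and one of $B',b$ is a 5-face. If $c$ is a 5-face, then (Z1) applied to $C$ and $c$ shows that $A'$ or $B'$ is one. So by symmetry we may assume that $C'$ is a 5-face.

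Neither $A$ nor $B$ is surrounded by 5-faces. Hence $A',B'$ are both 5-faces or $a,b$ are both 5-faces. Exchanging the roles of $C$ and $C'$ swaps these cases, so assume the first. Then $a,b,c$ are 6-faces. Let $z$ be the neighbor of $C'$ between $a$ and $b$. The zigzag $a,z,C',b,B,A',C,c$ contradicts (Z2).

*A common neighbor.* Let $H$ be adjacent to deep 5-faces $P$ and $P'$. We have shown that all neighbors of $P$ and $P'$ are 6-faces. So the neighbors of $H$ contain either $P,H',P'$ or $P,H',H'',P'$ consecutively. Accordingly there is a zigzag
$$\ast,P,H,H',P',\ast\qquad\text{or}\qquad \ast,P,H',H,H'',P',\ast,\ast,$$
where each $\ast$ is a neighbor of $P$ or $P'$. Both contradict (Z2). □

**Proof of Lemma 13:** Pad $N$ to a power of two. Let $I<J$ be intervals of size $m$. Suppose the entries in $I\times I$ and $J\times J$ are known, and the sums for $I\times J$ already include all indices lying between $I$ and $J$. We compute the block $I\times J$ as follows.

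If $m=1$, the sums are complete. Otherwise split the intervals into halves $I_1<I_2<J_1<J_2$. Treat $(I_2,J_1)$, $(I_1,J_1)$, $(I_2,J_2)$ and $(I_1,J_2)$ recursively, in this order. Before each call, add the contributions of those halves that lie between its two intervals. This takes four block products in total, and their factors are known when they are needed.

The time satisfies $t(m)=4t(m/2)+O(m^\beta\tau)$, so $t(m)=O(m^\beta\tau)$. To compute the full matrices, recurse on the two diagonal blocks and then apply this procedure. □

**Proof of Lemma 14:** If $H$ has only one face, take that face. Otherwise $d_3\ge2$. Choose a *row* of consecutive gaps: either one gap that is at least 3, or gaps $2,1,\dots,1,2$. In the second case there may be no ones, and the first and last gap may be the same. Then $d_2\ge3$, so $n(H)\ge5$. Let $\mathcal R$ consist of the faces at these gaps. Each has two consecutive boundary edges, which gives (ii).

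Call the non-boundary edges at the ends of these gaps *spokes*. Suppose $F\in\mathcal R$ has $o$ boundary edges and shares $s$ edges with other faces of $\mathcal R$. It contributes at most $6-2o-s$ to the change in total boundary length. This number is at most $0$ for a face at a gap 1, and at most $-1$ for a face at an end of the row. It is at most $-2$ if the gap is at least 3, or if both ends of the row lie on $F$. So the total change is at most $-2$. All removed faces touch the boundary, so the remaining components have no holes. This proves (i).

For (iii), let $K$ be a subpatch that avoids the boundary of $H$ and shares an edge with a face in $\mathcal R$. The face at a gap $g$ consists of its boundary path, its spokes, and a *rim* path with at most $\max\{0,3-g\}$ edges. Only rim edges can lie in $K$, so the row has the form $2,1,\dots,1,2$.

The rims concatenate to a walk $Z$. Call the ends of the rims *joints*. Let $Z'$ be a maximal subwalk of $Z$, with at least one edge, on the boundary of $K$. Spokes are not in $K$. So each joint on $Z'$ lies on exactly one spoke and has degree 2 in $K$, and $Z'$ continues through it unless it is an end of $Z$. Rims have at most two edges, so $Z'$ has no two consecutive vertices of degree 3 in $K$.

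An end of $Z'$ is either an end of $Z$ or the middle vertex of a rim. In both cases it has degree 2 in $K$. The first and last rims have at most one edge, so in both cases its neighbor on $Z'$ is a joint between two rims, through which $Z'$ continues. Thus the degree sequence along $Z'$ has at least three terms, begins and ends with $2,2$, and avoids $3,3$. So $K$ is not concave. □

**Proof of Lemma 15:** Let the gaps be $g_0,\dots,g_{k-1}$, where $k=d_3$, and let $c$ of them equal 2. A *cap* is a disc with $k$ boundary vertices whose $p$-th angle is $4-g_p$ or $3-g_p$. Take the inner dual of a cap and join it, across the boundary edges of the cap, to the threes of an $n$-cycle. By Lemma 4 this is a solution.

The *height* of a triangle is the distance of its dual vertex from the $n$-cycle. The height of a cap is the maximum height of its triangles. Boundary angles are at most 4 and interior angles at most 6. By induction on $t$, a triangle with a vertex at distance $t$ from the boundary of the cap therefore has height at most $2t+2$.

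*Some thin discs.* We use discs whose boundary angles are all 2 or 3, and in which every triangle has a boundary vertex or is adjacent to a triangle that has one.

For $k=5,6$, let $D_k$ be the star of a vertex of angle $k$. For $k\ge7$, take vertices $z_1,\dots,z_{k-5}$, with $z_p$ adjacent to $z_{p+1}$ and $z_{p+2}$, forming a straight strip of triangles (a single edge if $k=7$). Surround them by triangles so that $z_1$ has angle 5 and the others have angle 6. The resulting disc $D_k$ has $k$ boundary vertices. Exactly five of them have angle 2, and two of these are consecutive, so no nontrivial cyclic shift preserves this set of five. Hence:

(†) For $0<m<k$, some vertex of angle 2 is followed, $m$ steps later, by a vertex of angle 3.

For $k=6$ we obtain (†) from two other discs. The union $E_2$ of the stars of two adjacent cone points has angles $2,2,3,2,2,3$ and serves for $m\ne3$. The union $E_3$ of the stars of three mutually adjacent cone points has angles $2,3,2,3,2,3$ and serves for $m=3$.

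*Case 1: $k\ge6$, or $k=5$ and $c=0$.* Prescribe angle 2 at each gap 2, angle 4 at the first gap 0 after each gap 2, and angle 3 elsewhere. The angles 2 and 4 alternate, so they describe a lattice staircase with steps $u$ and $v$, where $v$ is $u$ turned left by $60^\circ$.

Suppose there are $l$ steps $u$ and $m$ steps $v$, with $m=0$ if $c=0$. The steps $v$ form $c$ runs, each leading from a gap 2 through gaps 1 to a gap 0. Hence $d_2\ge m+c$ and $l\ge c$. Start the staircase at the origin with a longest run of steps $v$, and let $q$ be the length of this run, with $q=0$ if $c=0$.

On the lattice modulo $lu+mv$, the staircase is a closed curve. A second closed curve starts at $v-u$ and takes $m$ steps $v$ and then $l$ steps $u$. After any number $t\le k$ of steps, the second curve is displaced from the first by between 1 and $m-q+1$ times the unit vector $v-u$. So the two curves bound an annulus whose vertices are within distance $m-q+1$ of the first curve.

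Along the second curve the annulus has angle 3, except that for $c\ge1$ it has one angle 4 and, $m$ steps later, one angle 2. If $c=0$, close it with $D_k$. Otherwise close it with a thin disc positioned by (†). We obtain a cap of height at most
$$2(m-q)+5.$$

For $c\le1$ this is $5\le\varphi(n)$. The height is at most 4 if $c=1$ and $E_2$ is used, and at most 3 if $D_5$ is used.

For $c\ge2$ we have $l+c+2q\ge8$. Indeed, if $q=1$ then $l+c=k\ge6$, and otherwise $l,c,q\ge2$. Therefore
$$2(m-q)+5\le l+2m+c-3\le k+d_2-3=n-3.$$

*Case 2: all other codes.* Here $k\le5$. Put $j=d_3-d_2$. If $j=0$, Lemma 5 gives the code $(2,3)^5$, which falls under Case 1. So $j\ge1$, there are $c+j$ gaps 0, and $n=2k-j\le9$. The required bounds are as follows.

| $n$ | 3, 4 | 5, 6 | 7, 8 | 9 |
|---|---|---|---|---|
| $\varphi(n)$ | 9 | 8 | 7 | 6 |

Place a ring of $k$ hexagons along the boundary. The code left to fill is the concatenation of the blocks $2,(3)^{2-g_p}$. Its gap sequence arises by inserting an extra 1 between any two cyclically successive zeros that are separated only by ones. So it is concave, $c$ and $j$ are unchanged, and $k$ increases by $j$. Each ring adds at most 2 to the distance to the boundary.

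If $j\ge2$, then $n\le8$, and either $c=0$ and $k\ge3$, or $c=1$ and $k\ge4$. One ring leads to Case 1 with $c\le1$, giving distance at most 7.

If $j=1$ and $c=0$, add rings until $k=5$ and use the cap of height at most 3. For $n=7,5,3$ this gives distance at most $5,7,9$, respectively.

If $j=1$ and $c\ge1$, then $k\in\{3,4,5\}$. Add $6-k$ rings. It remains to cap the resulting six gaps with height at most 2, 3 or 4, respectively.

For $c=2$ we have $k=5$, and the resulting gaps are $2,0,2,0,1,0$. Then $E_3$ is a cap of height 3.

For $c=1$, put the gap 2 at position 0, and let the zeros be at positions $a<b$. The insertions ensure $b-a\ge7-k$. The following table covers all possibilities.

| $(a,b)$ | Possible $k$ | Cap | Height at most |
|---|---|---|---|
| $(1,5)$ | 3, 4, 5 | $D_5$ with one triangle attached, angles $1,3,2,2,2,3$ | 2 |
| $(1,4),(2,5)$ | 4, 5 | $E_2$ | 2 |
| $(1,3),(3,5)$ | 5 | $E_3$ | 3 |
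| $(2,4)$ | 5 | the cap from Case 1, with $m=2$ and $E_2$ | 4 |

Each height is within the required bound. □
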